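# Homological residue fields without tt-fields: finite group schemes and higher Verlinde categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Stevenson present a homological residue field as comodules over a bialgebra, assuming that a tensor triangular residue field exists and is described by graded modules. We weaken this hypothesis and verify the weaker one at every point of the stable module category of every finite group scheme over every field. Graded fields are replaced by the symmetric algebra of the generating object of a higher Verlinde category. All these residue fields are categories of comodules over finite-dimensional coalgebras. For finite groups over algebraically closed fields, we compute them at all closed points, with their tensor products. The weakening is necessary: the stable module category of a finite group has tensor triangular residue fields at all points if and only if the group has $p$-rank at most one.

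## 1. Introduction

Let $\mathcal T$ be a rigidly-compactly generated tensor triangulated (tt) category. Put $\mathcal A=\operatorname{Mod}\mathcal T^c$, and let $h:\mathcal T\to\mathcal A$ be the restricted Yoneda functor. A *homological prime* is a maximal proper Serre $\otimes$-ideal $\mathcal B$ of the category $\mathcal A^{\rm fp}$ of finitely presented objects. Its *homological residue field* is $\bar{\mathcal A}_{\mathcal B}=\mathcal A/\operatorname{Loc}\mathcal B$. Throughout, "tensor functor" means strong symmetric monoidal functor.

For a finite group scheme $G$ over a field $k$ of characteristic $p>0$, the homological primes of $\operatorname{StMod}kG$ correspond bijectively to the points $\mathfrak p$ of $\mathbb X_G=\operatorname{Proj}H^{\rm ev}(G,k)$ [B2, §5]. We write $\mathcal B_{\mathfrak p}$ and $\bar{\mathcal A}_{\mathfrak p}$ for the prime and its residue field.

### Previous results

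Suppose that $\mathcal B$ comes from a tt-functor to a tt-field $\mathcal K$ in the sense of [BKS]. Balmer and Cameron [BC] show that $\bar{\mathcal A}_{\mathcal B}$ is then comonadic over $\operatorname{Mod}\mathcal K^c$. If moreover $\operatorname{Mod}\mathcal K^c\simeq\operatorname{Mod}^{\mathbb Z}R$, the main theorem of Cameron and Stevenson [CS] identifies it monoidally with comodules over a bialgebra. Their examples in modular representation theory are elementary abelian group algebras equipped with the *restricted Lie* coproduct. They do not cover the usual tensor product of group representations, because $\pi$-points are in general not monoidal.

Barthel, Hyslop and Ramzi [BHR] prove that rational $\mathbb E_\infty$-rings have enough tt-fields. They also construct a tt-category that does not have enough tt-fields in the sense of [BKS].

In a separate development, Coulembier and Flake [CF1] conjectured that certain restricted $SL_2$-tilting modules form a tensor ideal among the representations of an elementary abelian group. This was proved in 2026 [O, CF2]. Sherman [S] extends the resulting construction to quasi-elementary group schemes and applies it to finite group schemes. The construction gives tensor functors to the higher Verlinde categories $\mathrm{Ver}_{p^n}$ of [BEO, C]. For $p^n>2$ these functors are not homological, so they are not the homological residue functors. The tensor ideal theorem is an input to this paper.

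### Results

An *abelian point* is a Grothendieck category $\mathcal V$ with a symmetric monoidal structure, cocontinuous in each variable, such that:

* the unit $\mathbf 1$ is nonzero and finitely presented;
* every proper finitely generated subobject $i:I\to\mathbf 1$ satisfies $i^{\otimes m}=0$ for some $m$.

A *residue functor* is a homological tensor functor from $\mathcal T^c$ to an abelian point. A functor to a tt-field gives one (Remark 2.1), so the following theorem contains the comodule descriptions of [BC] and [CS].

**Theorem A.** *A residue functor $H:\mathcal T^c\to\mathcal V$ determines a homological prime $\mathcal B$ and an exact faithful tensor functor $\bar H:\bar{\mathcal A}_{\mathcal B}\to\mathcal V$ with a right adjoint $\bar H_*$. The residue field $\bar{\mathcal A}_{\mathcal B}$ is tensor equivalent to the comodules over the monoidal comonad $C=\bar H\bar H_*$. If $\mathcal V=\operatorname{Mod}^{\mathbb Z}R$ and $H$ turns suspension into the grading shift, then $C\cong-\otimes_RC(R)$.*

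Theorem A is formal. The substance of the paper is that its hypothesis always holds in modular representation theory, while that of [CS] usually fails.

Let $q=p^n$ with $n\ge1$, and let $K$ be algebraically closed of characteristic $p$. Let $V\in\mathrm{Ver}_q(K)$ be the image of the standard $SL_2$-module. Define
$$\mathcal F_q(K)=\{\text{modules over }\operatorname{Sym}V\text{ in }\operatorname{Ind}\mathrm{Ver}_q(K)\}.$$

**Theorem B.** *Let $G$ be a finite group scheme over any field $k$ of characteristic $p$. Let $\mathfrak p\in\mathbb X_G$ be any point, and let $K$ be an algebraic closure of its residue field $\kappa(\mathfrak p)$.*

1. *For some $q$ there is a residue functor $\operatorname{stmod}kG\to\mathcal F_q(K)$ with prime $\mathcal B_{\mathfrak p}$. Hence $\bar{\mathcal A}_{\mathfrak p}$ is tensor equivalent to the comodules over a monoidal comonad on $\mathcal F_q(K)$.*
2. *There are a purely transcendental extension $k_0/k$ and an explicit $kG$-module $W$ such that $\Lambda=\underline{\operatorname{End}}_{kG}(W)$ is a finite-dimensional $k_0$-algebra. As a $k_0$-linear category, $\bar{\mathcal A}_{\mathfrak p}$ is equivalent to the comodules over the coalgebra $\operatorname{Hom}_{k_0}(\Lambda,k_0)$.*

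If $G$ is a finite group and $k=\bar k$, every closed point of $\mathbb X_G$ arises from an elementary abelian subgroup $E\ne1$ with an embedding $t:E\to(k,+)$; see Lemma 5.1.

**Theorem C.** *Let $k$ be algebraically closed.*

1. *For every subgroup scheme $E\subset\mathbb G_a$ of order $q$, the category $\mathcal F_q(k)$ is itself a homological residue field of $\operatorname{StMod}kE$.*
2. *Let $G$ be a finite group and let $\mathfrak p$ be the closed point given by $(E,t)$. Let $N\le N_G(E)$ consist of the elements that carry $t$ to a scalar multiple of $t$. Then $N/E$ acts on $\mathcal F_{|E|}(k)$, and $\bar{\mathcal A}_{\mathfrak p}$ is tensor equivalent to the category of equivariant objects:*
$$\bar{\mathcal A}_{\mathfrak p}\simeq\mathcal F_{|E|}(k)^{N/E}.$$

A *tt-residue field at $\mathfrak p$* is a tt-functor from $\operatorname{stmod}kG$ to a tt-field, with kernel $\{X:\mathfrak p\notin\operatorname{supp}X\}$. The next theorem holds both for tt-fields in the sense of [BKS] and for the weaker notion of [B1, §4.3], which asks only that nonzero objects be $\otimes$-faithful.

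**Theorem D.** *Let $G$ be a finite group.*

1. *In Theorem C(2), a tt-residue field at $\mathfrak p$ exists if and only if $|E|=p$. If $|E|>p$, then $\bar{\mathcal A}_{\mathfrak p}$ has no exact tensor functor to $\operatorname{Mod}^{\mathbb Z}R$ for any nonzero graded-commutative ring $R$.*
2. *Over any field $k$ of characteristic $p$, tt-residue fields exist at all points of $\mathbb X_G$ if and only if $G$ has $p$-rank at most one.*

Thus both the hypothesis and the bialgebra conclusion of [CS] fail already for the Klein four-group.

To my knowledge Theorems B, C and D are new. Outside the cases in Theorem C, the tensor product is described only through the comonad. I do not determine which non-closed points admit tt-residue fields.

## 2. Proof of Theorem A

We use the following standard facts [K; BKS, §2 and Appendix A].

* Every object of $\mathcal A^{\rm fp}$ is the image of $h(f)$ for a morphism $f$ of $\mathcal T^c$.
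* A homological functor $H$ from $\mathcal T^c$ to a Grothendieck category extends to an exact cocontinuous functor $\hat H$ on $\mathcal A$. If $H$ is a tensor functor and the target has a cocontinuous tensor product, then $\hat H$ is a tensor functor.
* If $H$ is the restriction of a coproduct-preserving homological functor on $\mathcal T$, that functor is $\hat Hh$.
* If $hW$ is injective, then $h:\mathcal T(X,W)\to\operatorname{Hom}(hX,hW)$ is bijective for all $X$.

Let $H$ be a residue functor. The objects $H(c)$ are dualizable, hence finitely presented. So $\hat H$ preserves finitely presented objects. Put $\mathcal B=\ker\hat H\cap\mathcal A^{\rm fp}$, a proper Serre $\otimes$-ideal.

*The ideal $\mathcal B$ is maximal.* Let $\mathcal B'\supsetneq\mathcal B$ be a Serre $\otimes$-ideal. Some morphism $f$ of $\mathcal T^c$ vanishes modulo $\mathcal B'$ and has $H(f)\ne0$. By rigidity we may assume that its source is $\mathbf 1$. Let $g:c\to\mathbf 1$ be its fibre. Modulo $\mathcal B'$, the map $g$ is an epimorphism, and hence so is every $g^{\otimes m}$. The image of $H(g)$ is a proper finitely generated subobject of $\mathbf 1$, so some $g^{\otimes m}$ vanishes modulo $\mathcal B$. Therefore $\mathbf 1\in\mathcal B'$.

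*We have $\ker\hat H=\operatorname{Loc}\mathcal B$.* Write $M\in\ker\hat H$ as a filtered colimit of finitely presented objects $M_i$. Since $\hat HM_i$ is finitely presented, some transition map $M_i\to M_j$ is killed by $\hat H$. Its image lies in $\mathcal B$. Hence $M$ is a sum of quotients of objects of $\mathcal B$.

So $\hat H$ induces an exact, faithful, cocontinuous tensor functor $\bar H$. As in [BC], it has a right adjoint and is comonadic by Beck's theorem. The adjunction is monoidal, so the comparison equivalence is a tensor functor, as in [CS, §4].

The right adjoint of $\hat H$ is $M\mapsto\operatorname{Hom}(H(-),M)$, and $C$ is its composite with $\hat H$. Hence $C$ is left exact and preserves filtered colimits. In the graded-module case each $H(c)$ is finitely generated projective, so $C$ preserves all colimits and the shift. The graded Eilenberg–Watts theorem [CS, §3] gives the last assertion. ∎

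**Remark 2.1.** Every $\bar{\mathcal A}_{\mathcal B}$ is an abelian point. A proper finitely generated $I\subset\mathbf 1$ is the image of a map $f$ with dualizable source. The finitely presented $M$ such that $M\otimes f^{\otimes m}=0$ for some $m$ form a Serre $\otimes$-ideal. It contains $\mathbf 1/I\ne0$, so it contains $\mathbf 1$. In particular $\operatorname{Mod}\mathcal K^c$ is an abelian point for a tt-field $\mathcal K$, because zero is then a homological prime [BKS, §5].

## 3. Restricted tilting modules

In this section $K$ is any field of characteristic $p$. Let $\mathbf G=SL_2$, with upper triangular Borel subgroup $\mathbf B$ and unipotent radical $\mathbf U=\{u(t)\}\cong\mathbb G_a$. Write $\nabla(i)=\operatorname{Sym}^iV$, let $T(i)$ be the indecomposable tilting module of highest weight $i$, and put $St_r=T(p^r-1)=\nabla(p^r-1)$.

We use these facts [J, II.E; BEO, §3].

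* **(T1)** The tilting modules are the summands of finite sums of tensor powers of $V$. They are defined over $\mathbb F_p$ and are self-dual. For tilting $T,T'$ we have $\operatorname{Ext}^1_{\mathbf G}(T,\nabla(i)\otimes T')=0$.
* **(T2)** The sums of the $T(i)$ with $i\ge p^r-1$ are exactly the summands of the modules $St_r\otimes T$ with $T$ tilting. Call this class $\mathcal I_r$.
* **(T3)** If all weights of a finite-dimensional $\mathbf G$-module $Y$ are less than $p^{r+1}$, then $St_r\otimes Y$ is tilting [BEO, Lemma 3.3; O, §3.2]. It lies in $\mathcal I_r$, being a summand of $St_r\otimes St_r^*\otimes St_r\otimes Y$.

Fix a subgroup scheme $E\subset\mathbf U$ of order $q=p^n>1$, and put $S=St_{n-1}$. Restriction of functions $K[t]_{<q}\to K[E]$ is an isomorphism of coalgebras. This has the following consequence.

**(3.1)** *Restriction is an equivalence from the $\mathbf U$-modules whose matrix coefficients have degree less than $q$ to all $E$-modules.*

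Every $\mathbf G$-module with weights less than $q$ satisfies this degree bound.

As a $\mathbf U$-module, $St_n\cong K[t]_{<q}$. So $St_n|_E$ is the regular module, and all objects of $\mathcal I_n$ are projective over $E$. The group algebra $KE$ is local and $\dim S<q$, so $S|_E$ is not projective.

The next proposition is the Coulembier–Flake conjecture; see [O, CF2, S]. We need it for subgroup schemes over arbitrary fields, so we include a proof. The method, comparing two fibres of an equivariant bundle on the plane, is that of [O, §3].

**Proposition 3.2.** *For every finite-dimensional $E$-module $X$, the module $S\otimes X$ is the restriction of an object of $\mathcal I_{n-1}$.*

*Proof.* Lift $X$ to a $\mathbf U$-module with action matrix $\rho(t)$ of degree less than $q$. Let $x,y\in K[\mathbf G]$ be the entries of the first column. Then $O=K[x,y]=\operatorname{ind}_{\mathbf U}^{\mathbf G}K$, and $x,y$ have weights $-1,1$. Consider the equivariant $O$-module
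$$M=\operatorname{ind}_{\mathbf U}^{\mathbf G}X=\{\varphi:\mathbf G\to X\mid\varphi(gu)=u^{-1}\varphi(g)\}.$$

Put $z=xy$. The torsor $\mathbf G\to\mathbb A^2\setminus0$ has local sections
$$s_1=\begin{pmatrix}x&0\\y&1/x\end{pmatrix},\qquad s_2=\begin{pmatrix}x&-1/y\\y&0\end{pmatrix}=s_1u(-1/z).$$
So $\varphi\mapsto\varphi s_1$ identifies $M$ with the set of $\psi\in X\otimes O[1/x]$ such that $\rho(1/z)\psi\in X\otimes O[1/y]$.

Since $\det\rho=1$, Smith normal form gives
$$\rho(1/z)=\alpha(z)\operatorname{diag}(z^{m_i})\beta(z)$$
with $\alpha,\beta$ invertible over $K[z]$. Both $\rho(1/z)$ and its inverse $\rho(-1/z)$ have poles of order less than $q$, so $|m_i|<q$.

As $O[1/x]\cap O[1/y]=O$, the module $M$ is free on the elements $x^{-m_i}\beta(z)^{-1}e_i$. These have weight $m_i$, because $s_1$ is equivariant for the diagonal torus. Evaluation at the identity $s_1(1,0)$ sends them to a basis of $X$. Hence $M/(x-1,y)M\cong X$ as $\mathbf U$-modules.

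Put $M'=S\otimes M$, $\mathfrak n=(x,y)$ and $T=M'/\mathfrak nM'$. By (T3), $T\in\mathcal I_{n-1}$. We have $\mathfrak n^jM'/\mathfrak n^{j+1}M'\cong\nabla(j)\otimes T$. By (T1), the identity of $T$ therefore lifts to a $\mathbf G$-map $T\to M'/\mathfrak n^jM'$ for every $j$. Setting $M''=M'/yM'$, we obtain a $\mathbf B$-map $T\to M''/x^jM''$.

Let the weights of $T$ lie in $[-c,c]$, and take $j>2c$. All weights of $x^jM''$ are less than $-c$. So $M''\to M''/x^jM''$ is an isomorphism on the $\mathbf B$-submodules spanned by the weights $\ge-c$. Our map thus lifts to a $\mathbf B$-map $T\to M''$.

By graded Nakayama and equality of ranks, $K[x]\otimes T\to M''$ is an isomorphism. The group $\mathbf U$ fixes $x$ modulo $y$, so setting $x=1$ gives $T\cong S\otimes X$ as $\mathbf U$-modules. ∎

Put
$$P=\bigoplus_{i=q/p-1}^{q-2}T(i)|_E,\qquad \mathcal Q=\operatorname{add}P\subset\operatorname{stmod}KE.$$
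By (T2) and Proposition 3.2, $\mathcal Q$ consists of the summands of the objects $S\otimes X$. It is nonzero, and it is closed under duals and under tensoring with any object. In particular it is closed under $\Omega^{\pm1}$. Define
$$H_E:\operatorname{stmod}KE\to\operatorname{Mod}\mathcal Q,\qquad H_E(X)=\underline{\operatorname{Hom}}_E(-,X)|_{\mathcal Q}.$$

The extension $\hat H_E$ is restriction of functors to $\mathcal Q$. It has a fully faithful left adjoint, so it is a Gabriel quotient. Since $(M\otimes hX)(Q)=M(Q\otimes X^*)$, the maps inverted by $\hat H_E$ are stable under tensoring with representables. By right exactness they are stable under tensoring with any object. Hence $\operatorname{Mod}\mathcal Q$ inherits a cocontinuous tensor product, and $H_E$ is a homological tensor functor.

The algebra $KE$ is symmetric. For finite-dimensional $Q$ and arbitrary $X$, Tate duality reads
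$$\underline{\operatorname{Hom}}_E(X,Q)\cong\underline{\operatorname{Hom}}_E(\Omega^{-1}Q,X)^*.\tag{3.3}$$
So for $Q\in\mathcal Q$ the object $H_EQ$ represents $M\mapsto M(\Omega^{-1}Q)^*$. Consequently the injectives of $\operatorname{Mod}\mathcal Q$ are the direct sums of objects $H_EQ$, and
$$H_E:\underline{\operatorname{Hom}}_E(X,Q)\xrightarrow{\ \sim\ }\operatorname{Hom}(H_EX,H_EQ).\tag{3.4}$$

## 4. The symmetric algebra

Let $K$ be algebraically closed. By [BEO, §4; C], $\mathrm{Ver}_q$ is a finite symmetric tensor category. It contains the category of tilting modules, modulo maps factoring through $\mathcal I_n$, as a full monoidal subcategory. Its category $\mathcal P$ of projectives is the image of $\mathcal I_{n-1}$. Thus $\operatorname{Ind}\mathrm{Ver}_q=\operatorname{Mod}\mathcal P$.

Let $A=\bigoplus_iA_i=\operatorname{Sym}V$, formed in this category.

**Theorem 4.1.** *There is a tensor equivalence $\operatorname{Mod}\mathcal Q\simeq\mathcal F_q(K)$ taking $H_E(T)$ to $A\otimes T$ for every tilting module $T$. This category is an abelian point.*

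Let $\ell:V\to K$ be a nonzero $\mathbf U$-invariant functional. A *cup* is a map $V^{\otimes(i-2)}\to V^{\otimes i}$ that inserts $\omega=e_1\otimes e_2-e_2\otimes e_1$ in two adjacent positions.

**Lemma 4.2.** *For tilting $T$, the map*
$$\bigoplus_i\operatorname{Hom}_{\mathbf G}(T,V^{\otimes i})\to\operatorname{Hom}_{\mathbf U}(T,K),\qquad(g_i)\mapsto\sum_i\ell^{\otimes i}g_i,$$
*is surjective. Its kernel is spanned by maps factoring through cups.*

*Proof.* By Frobenius reciprocity the target is $\bigoplus_i\operatorname{Hom}_{\mathbf G}(T,\nabla(i))$. The map is induced by the multiplications $\mu_i:V^{\otimes i}\to\nabla(i)$. We treat the $i$th summand by induction on $i$, for all $T$ at once. The cases $i\le1$ are trivial.

There is an exact sequence
$$0\to\nabla(i-2)\xrightarrow{j}\nabla(i-1)\otimes V\to\nabla(i)\to0,\qquad j\mu_{i-2}=(\mu_{i-1}\otimes1)(1\otimes\omega).$$
By (T1) it remains exact under $\operatorname{Hom}_{\mathbf G}(T,-)$. Apply the induction hypothesis to $T\otimes V^*$. It shows that composition with $\mu_{i-1}\otimes1$ is onto, with kernel spanned by maps through cups. This gives surjectivity for $\mu_i$.

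If $\mu_ig=0$, then $(\mu_{i-1}\otimes1)g=j\mu_{i-2}g'$ for some $g'$. So $g-(1\otimes\omega)g'$ is killed by $\mu_{i-1}\otimes1$, and is a sum of maps through cups. ∎

*Proof of Theorem 4.1.*

**Step 1: $\operatorname{Mod}\mathcal Q$ is a category of modules.** Restriction $r:\mathcal P\to\mathcal Q$ extends to a cocontinuous functor $r_!:\operatorname{Ind}\mathrm{Ver}_q\to\operatorname{Mod}\mathcal Q$. By cocontinuity it preserves binary tensor products, compatibly with associativity and symmetry.

To treat the unit, let $\epsilon:Y=S\otimes S^*\to\mathbf 1$ be evaluation. It is an epimorphism in $\mathrm{Ver}_q$, where $\mathbf 1$ is simple. It is also one in $\operatorname{Mod}\mathcal Q$, because every map $S\otimes X\to K$ factors through it. In both categories the sequence
$$Y\otimes Y\xrightarrow{\epsilon\otimes1-1\otimes\epsilon}Y\to\mathbf 1\to0$$
is exact, since $(\ker\epsilon)\otimes Y$ maps onto $\ker\epsilon$. Tensoring it with a tilting module $T$ shows that the natural map $r_!T\to H_E(T)$ is invertible. In particular $r_!$ preserves the unit and is a tensor functor.

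Its right adjoint $r^*$ is precomposition with $r$, so it is exact, cocontinuous and conservative. The projection map $r^*M\otimes Z\to r^*(M\otimes r_!Z)$ is invertible for dualizable $Z$, hence for all $Z$ by cocontinuity. Beck's theorem now identifies $\operatorname{Mod}\mathcal Q$ with the modules over the commutative algebra $A'=r^*\mathbf 1$. The equivalence is monoidal, since the comparison of tensor products is invertible on free modules and both sides are right exact. Explicitly,
$$A'(T)=\underline{\operatorname{Hom}}_E(T,K)\qquad(T\in\mathcal P).$$

**Step 2: $A'\cong A$.** The functional $\ell$ gives a map $V\to A'$ and hence an algebra map $\theta:A\to A'$. We test it on the indecomposable projectives $T=T(j)$, where $q/p-1\le j\le q-2$.

An element of $A(T)$ is represented by a family $g=(g_i)$ as in Lemma 4.2, and $\theta(g)$ is the stable class of $\sum\ell^{\otimes i}g_i$. So $\theta$ is surjective by (3.1) and Lemma 4.2.

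Maps through cups vanish in $A$. Indeed, $1-\text{swap}$ on $V\otimes V$ is the determinant pairing followed by $\omega$. The pairing is an epimorphism in $\mathrm{Ver}_q$ unless $V=0$, and in that case there is nothing to prove.

Now suppose $\theta(g)=0$. Then $\sum\ell^{\otimes i}g_i$ factors over $E$ through the projective cover of $K$, as
$$T\xrightarrow{\gamma}St_n\xrightarrow{\pi}K.$$
By (3.1), both maps are $\mathbf U$-linear. Apply Lemma 4.2 to $St_n^*\otimes T$ and to $St_n$. We obtain $\mathbf G$-maps $\gamma_a:T\to St_n\otimes V^{\otimes a}$ and $\pi_b:St_n\to V^{\otimes b}$ with
$$\gamma=\sum_a(1\otimes\ell^{\otimes a})\gamma_a,\qquad\pi=\sum_b\ell^{\otimes b}\pi_b.$$
The element $g-\sum_{a,b}(\pi_b\otimes1)\gamma_a$ lies in the kernel of the map in Lemma 4.2, so it vanishes in $A(T)$. Each $(\pi_b\otimes1)\gamma_a$ factors through $\mathcal I_n$, so it vanishes too. Hence $\theta$ is injective.

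**Step 3: nilpotence.** By the proof of Lemma 4.2, $A_i(T(j))$ is a quotient of $\operatorname{Hom}_{\mathbf G}(T(j),\nabla(i))$, which is zero for $i>j$. So $A_i=0$ for $i\ge q-1$. Thus $A$ has finite length and its ideal $A_{>0}$ is nilpotent.

Since $A_0=\mathbf 1$ is simple, an ideal $I\not\subset A_{>0}$ satisfies $I+A_{>0}=A$. Nilpotence then gives $I=A$. So every proper ideal of $A$ is nilpotent. ∎

Therefore $H_E$ is a residue functor. Since $\hat H_E$ is a Gabriel quotient, Theorem A identifies its target with the corresponding homological residue field. **This proves Theorem C(1).**

For $q=p$ we have $\mathcal Q=\operatorname{stmod}KE$, and $\mathcal F_p$ is the module category of the preprojective algebra used in [CS].

## 5. Proof of Theorem B

We use the following facts from support theory [FP1, §4; FP2; BIKP1].

* **(S1)** Supports identify $\mathbb X_G$ with the Balmer spectrum of $\operatorname{stmod}kG$, compatibly with field extension and restriction to subgroup schemes. We have $hX\in\mathcal B_{\mathfrak p}$ exactly when $\mathfrak p\notin\operatorname{supp}X$. The cone of a cohomology class is supported on its zero locus.
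* **(S2)** Over an algebraically closed field $K$, every closed point of $\mathbb X_{G_K}$ comes from a closed point of $\mathbb X_{\mathcal E}$, for some subgroup scheme $\mathcal E\cong\mathbb G_{a(r)}\times(\mathbb Z/p)^s$.
* **(S3)** Let $J$ be the augmentation ideal of $K\mathcal E$. Closed points of $\mathbb X_{\mathcal E}$ correspond to lines in $J/J^2$. The line of $u\in J\setminus J^2$ lies in $\operatorname{supp}X$ exactly when $X$ is not free over $K[u]/(u^p)$.

Let $E\subset\mathbb G_a$ have order $q$ over an algebraically closed field $K$. Let $\mathfrak q_E\in\mathbb X_E$ be the point of the residue functor $H_E$. By (3.1),
$$KE=K[u_0,\dots,u_{n-1}]/(u_0^p,\dots,u_{n-1}^p),$$
where $u_i$ extracts the coefficient of $t^{p^i}$. The module $S\cong K[t]_{<q/p}$ is killed by $u_{n-1}$ and is free over the subalgebra generated by the other $u_i$. So its support is the single line of $u_{n-1}$. Since $H_E(S)\ne0$, that line is $\mathfrak q_E$.

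The following lemma is a version of the parametrization by one-parameter subgroups in [SFB].

**Lemma 5.1.** *Over an algebraically closed field $K$, every closed point of $\mathbb X_{G_K}$ is the image of $\mathfrak q_E$, for some subgroup scheme $E\le G_K$ with an embedding $t:E\to\mathbb G_a$.*

*Proof.* By (S2) we may assume $G_K=\mathcal E$. Let $D=\operatorname{Hom}(\mathcal E,\mathbb G_a)=(J/J^2)^*$, with the semilinear operator $Fa=a^p$. Inspection of the factors of $\mathcal E$ shows that $K[\mathcal E]$ is the restricted enveloping algebra of the abelian restricted Lie algebra $(D,F)$.

By (S3), the point is given by a nonzero linear form $\lambda$ on $D$. Put
$$D_j=\{a\in D:\lambda(F^ia)=0\text{ for }0\le i<j\}.$$
As $K$ is perfect, each step of this chain has codimension at most one. Let $n\ge1$ be least with $D_n=D_{n+1}$. Then $D_n$ is $F$-stable of codimension $n$.

Choose $t\in D_{n-1}\setminus D_n$. For $i<n$ we have $F^it\in D_{n-1-i}\setminus D_{n-i}$, so $t,\dots,F^{n-1}t$ is a basis of $D/D_n$.

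Let $E$ be the common kernel of the elements of $D_n$. Its coordinate ring is the restricted enveloping algebra of $D/D_n$, which has dimension $p^n$ and is generated by $t$. So $t$ embeds $E$ in $\mathbb G_a$. Both $\lambda$ and $u_{n-1}$ vanish on $D_n$ and on $t,\dots,F^{n-2}t$. Hence they span the same line. ∎

### Proof of B(1)

The inclusion $\kappa(\mathfrak p)\subset K$ defines a closed point $\mathfrak m\in\mathbb X_{G_K}$ over $\mathfrak p$. Choose $(E,t)$ for $\mathfrak m$ by Lemma 5.1, and set
$$H(X)=H_E\big((K\otimes_kX)|_E\big).$$
This is a residue functor by Theorem 4.1. Its prime is $\mathcal B_{\mathfrak p}$ by (S1). Now apply Theorem A. ∎

### Proof of B(2)

The pair $(E,t)$ is defined over a finite extension $L\subset K$ of $\kappa(\mathfrak p)$. Regard $E$ and $P$ as defined over $L$, and put
$$W=\operatorname{Hom}_{LE}(LG,P),\quad\text{viewed as a }kG\text{-module}.$$
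This is modelled on the point modules of [BIKP2].

**Step 1: an injective cogenerator.** Let $e$ be the exact cocontinuous functor from $\mathcal A$ to $L$-vector spaces such that
$$e(hX)=\underline{\operatorname{Hom}}_{LE}(\Omega^{-1}P,L\otimes_kX)\qquad(X\in\operatorname{StMod}kG).$$
Then $K\otimes_Le(M)=(\hat HM)(\Omega^{-1}P_K)$, as one checks on representables. Since $\operatorname{add}\Omega^{-1}P=\operatorname{add}P$, the functor $e$ descends to an exact faithful functor on $\bar{\mathcal A}_{\mathfrak p}$. It is finite-dimensional on finitely presented objects, so these have finite length.

Adjunction and (3.3) give $\underline{\operatorname{Hom}}_{kG}(X,W)\cong e(hX)^*$, where the dual is taken over $L$. Extending from compact $X$ by colimits gives
$$\operatorname{Hom}_{\mathcal A}(M,hW)\cong e(M)^*.\tag{5.2}$$
This isomorphism is $L$-linear, with $L$ acting on the left through scalar multiplication on $W$.

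Thus $hW$ is injective and receives no nonzero map from $\operatorname{Loc}\mathcal B_{\mathfrak p}$. Its image $\bar W$ is therefore an injective cogenerator of $\bar{\mathcal A}_{\mathfrak p}$. It still represents $e(-)^*$, and $\operatorname{End}(\bar W)=\Lambda$.

**Step 2: a field of scalars.** Choose cohomology classes $a_1,\dots,a_d,b$ of the same even degree, with $b\notin\mathfrak p$, such that the values $c_i=(a_i/b)(\mathfrak p)$ form a transcendence basis of $\kappa(\mathfrak p)/k$. Put $k_0=k(c_1,\dots,c_d)$. Then $L/k_0$ is finite.

The class $b$ is invertible in $\bar{\mathcal A}_{\mathfrak p}$, so we have elements $\tau_i=b^{-1}a_i\in\operatorname{End}(\mathbf 1)$. They act centrally on $\bar{\mathcal A}_{\mathfrak p}$.

The class $a_i-c_ib$ vanishes at $\mathfrak m$, so $H_E$ does not kill its cone. Hence $\bar H(\tau_i)-c_i$ is a non-invertible endomorphism of the unit of $\mathcal F_q(K)$. That unit has finite length, so this endomorphism has proper image and is nilpotent.

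It follows that $\bar H(f(\tau))$, and hence $f(\tau)$, is invertible for every nonzero polynomial $f$ over $k$. So $c_i\mapsto\tau_i$ makes $\bar{\mathcal A}_{\mathfrak p}$ a $k_0$-linear category.

It also follows that a fixed power of $\tau_i-c_i$ kills every $e(M)$. By (5.2) and Yoneda's lemma, $\tau_i-c_i$ is nilpotent in $\Lambda$, where $c_i\in L$ acts by scalar multiplication on $W$.

**Step 3: finiteness.** The space $Z=e(\bar W)$ is a module over the noetherian ring $L\otimes_kL$, the second factor acting through $W$. It is finitely generated, since it is a subquotient of $\operatorname{Hom}_L(\Omega^{-1}P,L\otimes_kW)$ and $\dim_LW<\infty$.

By Step 2, the commuting operators $\tau_i-c_i\otimes1$ and $\tau_i-1\otimes c_i$ are nilpotent on $Z$. So $Z$ is killed by a power of the ideal generated by the elements $c_i\otimes1-1\otimes c_i$. The quotient of $L\otimes_kL$ by that ideal is $L\otimes_{k_0}L$, which is finite over $L$. Hence $\dim_LZ<\infty$.

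Therefore $\bar W$ has finite length, and $\Lambda\cong Z^*$ is finite-dimensional over $L$. Filter $\Lambda$ by left multiplication with the powers of the nilpotent ideal $(\tau_1-c_1,\dots,\tau_d-c_d)$. On the successive quotients, the central action of $k_0$ agrees with its action through $L$. So $\Lambda$ is a finite-dimensional $k_0$-algebra.

**Step 4: conclusion.** The category $\bar{\mathcal A}_{\mathfrak p}^{\rm fp}$ is a length category with injective cogenerator $\bar W$. By Morita theory, $\operatorname{Hom}(-,\bar W)$ is an anti-equivalence onto the finite-dimensional left $\Lambda$-modules. Taking $k_0$-duals gives an equivalence with the finite-dimensional comodules over $\operatorname{Hom}_{k_0}(\Lambda,k_0)$. Passing to ind-completions finishes the proof. ∎

## 6. Proof of Theorem C(2)

**Lemma 6.1.** *Let $E$ be an elementary abelian group embedded in an algebraically closed field $K$ by $t$.*

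1. *The functor $H_E$ kills modules induced from proper subgroups.*
2. *Let $t'$ be another embedding, with ideal $\mathcal Q'$. If $t'\in K^\times t$, then $\mathcal Q'=\mathcal Q$. Otherwise $H_E(\mathcal Q')=0$.*

*Proof.* (1) A proper subgroup has order $p^m$ with $m<n$. The objects of $\mathcal I_{n-1}\subset\mathcal I_m$ are projective over it. The claim follows by adjunction.

(2) Proportional embeddings are conjugate under the diagonal torus, so they give the same ideal.

The form $\lambda=u_{n-1}$ on $D=\operatorname{Hom}(E,K)$ determines the line $Kt$. Indeed, in the notation of Lemma 5.1 we have $F^it\in D_{n-1-i}\setminus D_{n-i}$ and $\dim D=n$, so $Kt=D_{n-1}$. Hence non-proportional embeddings give different points. The objects of $\mathcal Q'$ are supported at the point of $t'$, so $H_E$ kills them. ∎

Now let $k$, $G$, $E$, $t$ and $N$ be as in Theorem C(2). Put $q=|E|$ and $\Gamma=N/E$. The Mackey formula and Lemma 6.1 give
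$$H(\operatorname{Ind}_E^GQ)\cong\bigoplus_{g\in\Gamma}H_E({}^gQ)\qquad(Q\in\mathcal Q).\tag{6.2}$$

Identify $kE$-modules with modules over the function algebra $k^\Gamma$ in $\operatorname{Mod}kN$. Right translation gives the usual action of $\Gamma$ by tensor autoequivalences, with $g$ acting as conjugation. Restrictions of $kN$-modules are canonically equivariant. By Lemma 6.1 the action preserves $\mathcal Q$, so it induces an action on $\mathcal F_q=\operatorname{Mod}\mathcal Q$.

Thus $H$ lifts to a homological tensor functor into $\mathcal F_q^\Gamma$. Hence $\bar H$ lifts to a tensor functor $\tilde H:\bar{\mathcal A}_{\mathfrak p}\to\mathcal F_q^\Gamma$. Both categories are comonadic over $\mathcal F_q$. So it suffices to show that the induced morphism of comonads
$$C(M)\to\bigoplus_{g\in\Gamma}{}^gM\tag{6.3}$$
is invertible. Its components are the translates of the counit.

By (3.4) and adjunction, $\bar H_*(H_EQ)$ is the image of $\operatorname{Ind}_E^GQ$, and the counit is projection onto the identity coset. For $M=H_EQ$, the map (6.3) is therefore the isomorphism (6.2).

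Both sides of (6.3) preserve direct sums, so it is invertible on all injectives. Both sides are left exact, so it is always invertible. ∎

**Examples.** Let $p=2$.

* The category $\mathcal F_2$ is that of vector spaces. So the residue field at the point of an involution $z\in G$ is $\operatorname{Mod}k[C_G(z)/\langle z\rangle]$, with its usual tensor product.
* For the Klein four-group, the three $\mathbb F_2$-rational points have residue field $\operatorname{Mod}k[\mathbb Z/2]$. All other closed points have residue field $\mathcal F_4$, which has two simple objects. With the Lie coproduct, [CS] obtains one simple object at every closed point.

## 7. Proof of Theorem D

Let $M$ be an object of an $\mathbb F_p$-linear abelian category with an automorphism $\sigma$ satisfying $\sigma^p=1$. Put $\delta=\sigma-1$. Call $M$ *acyclic* if its Tate complex
$$\cdots\xrightarrow{\delta}M\xrightarrow{\delta^{p-1}}M\xrightarrow{\delta}\cdots$$
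is exact. Acyclicity passes to extensions and equivariant summands. Exact functors preserve it, and exact faithful functors reflect it. A nonzero object with trivial action is not acyclic.

Give $p$th tensor powers the cyclic action. The obstruction below is suggested by the Frobenius functor of symmetric tensor categories [EO].

**Lemma 7.1.** *Let $K$ be algebraically closed and $n\ge2$. Then $H_E(Q)^{\otimes p}$ is acyclic for every $Q\in\mathcal Q$.*

*Proof.* Consider the Tate complex $\mathcal C$ of the $\mathbf G$-module $S^{\otimes p}$. For a weight basis $(v_i)$ of $S$, the cyclic group fixes the tensors $v_i^{\otimes p}$ and permutes the other basis tensors freely. So each homology module has the character of the Frobenius twist $S^{(1)}$. That module is simple, so each homology module is $S^{(1)}$.

All subquotients of $S^{\otimes p}$ have weights at most $q-p$. By (T3) and (T1), short exact sequences of such subquotients split after tensoring with $S$. So $S\otimes\mathcal C$ is the direct sum of a contractible complex and its homology.

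Since $n\ge2$, Steinberg's tensor product theorem gives
$$S\otimes S^{(1)}\cong St_1\otimes St_{n-2}^{(1)}\otimes St_{n-1}^{(1)}\cong St_n\otimes St_{n-2}^{(1)}.$$
This is projective over $E$. Hence $S\otimes\mathcal C$ is contractible as a complex in $\operatorname{stmod}KE$. So is $Q^*\otimes\mathcal C$ for each $Q\in\mathcal Q$, and therefore $\underline{\operatorname{Hom}}_E(Q,\mathcal C)$ is exact. This says that $H_E(S)^{\otimes p}$ is acyclic.

Let $T$ be tilting. By Theorem 4.1, the object of $\operatorname{Ind}\mathrm{Ver}_q$ underlying $H_E(S\otimes T)^{\otimes p}$ is $r^*(H_E(S)^{\otimes p})\otimes T^{\otimes p}$. Filter $T^{\otimes p}$ in $\mathrm{Ver}_q$ by the images of the powers of $\delta$. The action on the quotients is trivial, and the tensor product of $\mathrm{Ver}_q$ is exact. So $H_E(S\otimes T)^{\otimes p}$ is an iterated extension of acyclic objects.

Every $Q\in\mathcal Q$ is a summand of some $S\otimes T$, which finishes the proof. ∎

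**Proposition 7.2.** *Let $G$ be a finite group, $k$ any field of characteristic $p$, and $K=\bar k$. Let $E\le G$ be elementary abelian of rank at least two, embedded by $t$ in a finite Galois extension $L\subset K$ of $k$. Let $\mathfrak p\in\mathbb X_G$ be the resulting point.*

1. *There is no exact tensor functor from $\bar{\mathcal A}_{\mathfrak p}^{\rm fp}$ to an abelian symmetric monoidal category with nonzero projective unit.*
2. *There is a finite-dimensional $kG$-module $X$, with $\mathfrak p\in\operatorname{supp}X$, which no tt-functor to a nonzero tt-category makes $\otimes$-faithful.*

*Proof.* Take $S$ over $L$, and let $X$ be $\operatorname{Ind}_E^GS$ viewed as a $kG$-module. Then $K\otimes_kX$ is the sum of the induced Steinberg modules for the Galois conjugates of $t$. By the Mackey formula, its restriction to $E$ is a sum of modules induced from proper subgroups and of Steinberg modules for embeddings of $E$. The embedding $t$ occurs among them.

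By Lemma 6.1, $H(X)\cong H_E(Q)$ for some nonzero $Q\in\mathcal Q$. In particular $\mathfrak p\in\operatorname{supp}X$. Put $Y=X\otimes X^*$, and write bars for images in $\bar{\mathcal A}_{\mathfrak p}$. By Lemma 7.1 and the faithfulness of $\bar H$, the object $\bar Y^{\otimes p}$ is acyclic.

(1) The cokernel of evaluation $\bar Y\to\mathbf 1$ is killed by $\bar X\otimes-$. The finitely presented objects killed by this exact functor form a proper Serre $\otimes$-ideal, which must be zero. So evaluation is an epimorphism.

Under a functor $\Phi$ as in the statement, this epimorphism splits. Then $\mathbf 1^{\otimes p}=\mathbf 1$, with trivial action, is an equivariant summand of the acyclic object $(\Phi\bar Y)^{\otimes p}$. This is a contradiction.

(2) For compact $c$, adjunction gives $\underline{\operatorname{Hom}}_{kG}(X,c)\cong\underline{\operatorname{Hom}}_{LE}(S,L\otimes_kc)$. Hence $K\otimes_LM(X)\cong(\hat HM)(S)$ for all $M\in\mathcal A$. So every $M\in\mathcal B_{\mathfrak p}$ vanishes on $X$. Since $\mathcal B_{\mathfrak p}$ is an ideal,
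$$(M\otimes hX^*)(c)=(M\otimes hc^*)(X)=0.$$
Thus $M\otimes hY=0$ for all $M\in\mathcal B_{\mathfrak p}$.

Suppose that $F:\operatorname{stmod}kG\to\mathcal K\ne0$ makes $X$ $\otimes$-faithful. We may take $\mathcal K$ essentially small. The map from $\mathbf 1$ to the cone of $FY\to\mathbf 1$ is killed by $FX\otimes-$, so it is zero. Hence $\mathbf 1$ is a summand of $FY$.

The exact tensor functor $\hat F:\mathcal A\to\operatorname{Mod}\mathcal K$ therefore kills $\mathcal B_{\mathfrak p}$, and so it factors through $\bar{\mathcal A}_{\mathfrak p}$. The unit of $\operatorname{Mod}\mathcal K$ is nonzero and projective, contradicting (1). ∎

*Proof of Theorem D.* (1) If $|E|=p$, restriction to $E$ is a tt-residue field, because $\operatorname{StMod}k[\mathbb Z/p]$ is a tt-field [BKS, §5].

If $|E|>p$, apply Proposition 7.2 with $L=k$. A tt-residue field at $\mathfrak p$ would send $X$ to a nonzero, hence $\otimes$-faithful, object. Part (2) of the proposition excludes this. Part (1) excludes exact tensor functors to $\operatorname{Mod}^{\mathbb Z}R$.

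(2) If the $p$-rank is at most one, every point comes from a subgroup of order $p$, by (S1) and (S2). Restriction to that subgroup is a tt-residue field.

Otherwise choose $E\le G$ of rank two and an isomorphism $t:E\cong(\mathbb F_{p^2},+)$. Proposition 7.2, with $L=k\mathbb F_{p^2}$, gives a point with no tt-residue field. ∎
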